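\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Measure density and uniqueness]{Measure density and uniqueness for tug-of-war games with varying probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Dirichlet problem for the normalized $p(x)$-Laplace equation has at most one viscosity solution whenever the exponent $p>1$ is locally Lipschitz, or merely in $W^{1,2n}_{\rm loc}$. Consequently, the values of tug-of-war with space dependent probabilities converge as the step length tends to zero. The proof combines a cancellation of moves with a measure density estimate on the contact set of two solutions. It applies to a general class of uniformly elliptic equations that are singular at critical points.
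\end{abstract}

\maketitle

\section{Introduction}

Tug-of-war games give a probabilistic meaning to several nonlinear elliptic equations. This was found for the infinity Laplacian in \cite{PSSW} and for the $p$-Laplacian in \cite{PS,MPR}. If the probabilities in the game depend on the position, the limiting equation is the normalized $p(x)$-Laplace equation
\begin{equation}\label{px}
\Delta u+(p(x)-2)\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}=0.
\end{equation}
The values of such games are asymptotically H\"older continuous, and subsequences of them converge to viscosity solutions of \eqref{px} (see \cite{AHP,LP}). For Lipschitz exponents, it was proved in \cite{Sil} that \eqref{px} is equivalent to the strong $p(x)$-Laplace equation
\begin{equation}\label{strong}
\operatorname{div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=|\nabla u|^{p(x)-2}\log|\nabla u|\,\nabla u\cdot\nabla p,
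\end{equation}
which was introduced in \cite{AH1,AH2} in connection with mappings of finite distortion. However, the question whether a solution of \eqref{px} is determined by its boundary values was left open (see the discussions in \cite{JLP,Sil}). As far as we know, it has remained open even for smooth exponents.

The difficulty lies at the critical points. For a constant exponent, uniqueness follows either from the variational structure \cite{JLM} or from translation invariance \cite{BB}, and \eqref{px} has neither. The comparison theorems for uniformly elliptic equations with variable coefficients, such as those in \cite{IL,KK,Tru}, do not allow a discontinuity in the gradient variable. The theorems for singular equations, such as those in \cite{BD,KMP}, use a strict inequality, which comes from a right-hand side or a zeroth order term. Composing a solution of \eqref{px} with a convex function produces a strict inequality only where the gradient does not vanish.

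We prove that the solution is unique in every bounded open subset of $\R^n$, provided that $p>1$ and $p\in W^{1,2n}_{\rm loc}$ (Theorem \ref{uniqueness}). This covers all locally Lipschitz exponents, with no restriction on the size of $\nabla p$ and no assumption on the critical set. The result is a case of a comparison principle for uniformly elliptic, positively homogeneous equations $F(x,\nabla u,D^2u)=0$, in which $F$ need not be convex or even defined when the gradient vanishes (Theorem \ref{comparison}). As an application, the whole family of game values converges if $p\geq2$ and the exterior of the domain has positive upper density at each boundary point (Theorem \ref{convergence}).

The idea of the proof comes from Heino's work \cite{Heino} on boundary regularity for a constant exponent. There, a player cancels the moves of the opponent, as in \cite{LPS1}, and the game is reduced to a walk in a cylinder. Only the Lebesgue measure of the target set then matters. A set of positive density is reached with a fixed probability at each scale, and these gains multiply over concentric balls. We use this scheme inside the domain, taking as the target the set where a subsolution touches a supersolution. After a generic rescaling, both functions vanish on this set, and almost every point of it satisfies a measure density condition at small scales. It follows that the two functions are hard to compare only on a set of small measure. On that set, we cancel the moves of two games against each other, and we pay for the variation of $p$ by bending the top of the cylinder. The independence used in \cite{Heino} is lost when $p$ varies, so we work with the limiting equation. The weak Harnack inequality and Aleksandrov's estimate replace the explicit bounds for the density of the noise.

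Several other ingredients are known. Maximizing over pairs of nearby points and then applying the strong maximum principle is the method of \cite{BB}; see also \cite{AS}. Suprema over balls of variable radius were introduced for free boundary problems in \cite{Caf}, and they were adapted to fully nonlinear operators and to variable coefficients in \cite{Fel} and \cite{CFS}, among others. The maximum principle in sets of small measure appears in \cite{BN}, and convex barriers obtained from the Monge--Amp\`ere equation are a classical tool for controlled diffusions \cite{Kry}.

Our argument needs some differentiability of the exponent. It does not decide uniqueness when $p$ is only assumed to be continuous or H\"older continuous.

The paper has two further sections. Section 2 fixes the class of equations and recalls the game. Section 3 contains the comparison principle and its consequences. The matrix computation behind the cancellation and the other auxiliary calculations are given in the appendix.

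\section{Preliminaries}

Throughout, $\Om\subset\R^n$ is a non-empty bounded open set and $n\geq2$. We write $B_r(x)$ for an open ball, $|E|$ for the Lebesgue measure of a set, $\mathcal S^n$ for the symmetric $n\times n$ matrices and $\|X\|$ for the operator norm. Given $0<\lambda\leq\Lambda$, the Pucci operators are
$$
\M^-(X)=\inf_{\lambda I\leq A\leq\Lambda I}\tr(AX),\qquad \M^+(X)=\sup_{\lambda I\leq A\leq\Lambda I}\tr(AX).
$$

A function $F:\Om\times(\R^n\setminus\{0\})\times\mathcal S^n\to\R$ is called \textit{admissible} in $\Om$ if, for some $0<\lambda\leq\Lambda$ and $L\geq0$, the following conditions hold for all values of the variables.
\begin{enumerate}[label=(\textbf{\Alph*})]
\item We have $|F(x,\xi,0)|\leq L|\xi|$ and
$$
\M^-(X-Y)\leq F(x,\xi,X)-F(x,\xi,Y)\leq\M^+(X-Y).
$$
\item We have $F(x,s\xi,sX)=sF(x,\xi,X)$ for $s>0$.
\item For unit vectors $e$ and $e'$, we have
$$
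|F(x,e',X)-F(y,e,X)|\leq\big(\omega(x,y)+L|e-e'|\big)\big(1+\|X\|\big).
$$
Here $\omega\geq0$ is continuous in $\Om\times\Om$, and there is $g\in L^{2n}(\Om)$ such that $\omega(x,y)\leq g(x)|x-y|$ for almost every $x$ and every $y$.
\end{enumerate}
Such an $F$ is continuous, and $\omega$ vanishes on the diagonal. Examples are
$$
F(x,\xi,X)=\tr\big(a(x,\xi/|\xi|)X\big)+b(x,\xi/|\xi|)\,|\xi|
$$
with bounded Lipschitz coefficients and $a$ uniformly positive definite. Suprema and infima of such operators, with common constants, are admissible as well.

Let $p\in W^{1,2n}_{\rm loc}(\Om)$. We always use the continuous representative, and we assume $p>1$. The operator in \eqref{px} is then admissible in every open set $\Om'\Subset\Om$. Indeed, we can take
$$
\lambda=\min\{1,\inf_{\Om'}p-1\},\quad\Lambda=\max\{1,\sup_{\Om'}p-1\},\quad L=2\sup_{\Om'}|p-2|
$$
and $\omega(x,y)=|p(x)-p(y)|$. To find $g$, let $\tilde p\in W^{1,2n}(\R^n)$ agree with $p$ in $\Om'$. Morrey's inequality with the exponent $3n/2$ gives $\omega(x,y)\leq g(x)|x-y|$, where $g^{3n/2}$ is a constant multiple of the Hardy--Littlewood maximal function of $|\nabla\tilde p|^{3n/2}$. The maximal theorem shows that $g\in L^{2n}$.

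An upper semicontinuous function $u$ is a \textit{subsolution} of $F=0$ if
$$
F(x,\nabla\varphi(x),D^2\varphi(x))\geq0
$$
whenever $\varphi\in C^2$, the function $u-\varphi$ has a local maximum at $x$, and $\nabla\varphi(x)\neq0$. A lower semicontinuous function is a \textit{supersolution} if the opposite inequality holds at such local minima, and a \textit{solution} is both. Nothing is required when $\nabla\varphi(x)=0$. Hence our results also cover the definition by semicontinuous envelopes in \cite{CIL}. By (\textbf{B}), both classes are preserved when we multiply by a positive constant or add a constant.

If $u$ is a subsolution and $v$ is a supersolution, then $w=u$ and $w=-v$ satisfy
\begin{equation}\label{pucci}
\M^+(D^2w)+L|\nabla w|\geq0
\end{equation}
in the usual viscosity sense, with all test functions allowed (Lemma \ref{zero gradient}). For \eqref{pucci} we have the weak Harnack inequality of Krylov and Safonov. There are $q>0$ and $C_H>1$, depending only on $n,\lambda,\Lambda$ and $L$, with the following property. If a bounded upper semicontinuous function $w\leq M$ satisfies \eqref{pucci} in $B_{2r}(x)$ and $r\leq1$, then
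\begin{equation}\label{harnack}
\bigg(\frac1{|B_r(x)|}\int_{B_r(x)}(M-w)^q\,dz\bigg)^{1/q}\leq C_H\inf_{B_r(x)}(M-w).
\end{equation}
See \cite{Tru,KS}, or \cite[Theorem 4.8]{CC} for $L=0$. The semicontinuous case follows from the continuous one by sup-convolution and monotone convergence. The inequality contains the \textit{strong maximum principle}: if $w$ has a local maximum at $x$, then $w=w(x)$ almost everywhere near $x$, and therefore everywhere near $x$ by upper semicontinuity.

Finally, we describe the game. Suppose that $p$ is continuous and $2\leq p\leq p^+<\infty$ in $\Om$, and put
$$
\alpha(x)=\frac{p(x)-2}{p(x)+n},\qquad\beta(x)=\frac{n+2}{p(x)+n}.
$$
Fix a step length $\epsilon>0$ and a bounded continuous payoff $G:\R^n\to\R$. When the token is at $x\in\Om$, each of the two players gets the turn with probability $\alpha(x)/2$ and then places the token anywhere in $B_\epsilon(x)$. With the remaining probability $\beta(x)$, the new position is sampled uniformly from $B_\epsilon(x)$. Player 1 receives from Player 2 the value of $G$ at the first position outside $\Om$. The dynamic programming principle of this game is
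\begin{equation}\label{dpp}
u_\epsilon(x)=\frac{\alpha(x)}2\Big(\sup_{B_\epsilon(x)}u_\epsilon+\inf_{B_\epsilon(x)}u_\epsilon\Big)+\frac{\beta(x)}{|B_\epsilon(x)|}\int_{B_\epsilon(x)}u_\epsilon\,dz
\end{equation}
for $x\in\Om$, with $u_\epsilon=G$ outside $\Om$ (see \cite{LPS2,LP}). By a \textit{value function} we mean any bounded Borel function with these two properties. We use nothing else about the game.

\section{Measure density and cancellation imply uniqueness}

The goal of this section is the comparison principle, Theorem \ref{comparison}. We first reduce it in Lemma \ref{criterion} to the nonexistence of a special pair of functions. In Theorem \ref{small set}, we use measure density to confine the obstruction to a set of small measure. The cancellation estimate then removes it. Until Theorem \ref{comparison}, the operator $F$ is admissible in $\Om$.

\begin{definition}
A bounded subsolution $u$ and a bounded supersolution $v$ form a contact pair in $\Om$ if $u\leq v$ in $\Om$, the set
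$$
K:=\{x\in\Om:u(x)=v(x)\}
$$
is non-empty and compact, and $u=v=0$ on $K$.
\end{definition}

The last requirement lets $K$ act as a set on which the game stops with zero payoff. It can always be arranged.

\begin{lemma}\label{criterion}
Let $u$ and $-v$ be bounded and upper semicontinuous in $\overline\Om$, with $u$ a subsolution and $v$ a supersolution in $\Om$. If $u\leq v$ on $\partial\Om$ but not in $\Om$, then there is a contact pair in $\Om$.
\end{lemma}

\begin{proof}
The idea is to multiply $u$ by a generic constant. The function
$$
M(s):=\max_{\overline\Om}(su-v),\qquad s>0,
$$
is convex. Since $u$ is bounded, we have $M(s)>\max_{\partial\Om}(su-v)$ for all $s$ near $1$. Fix such an $s$ at which $M$ is differentiable. The set $K$ where $su-v=M(s)$ is a non-empty compact subset of $\Om$.

If $x\in K$, then $M(s')\geq s'u(x)-v(x)$ for all $s'>0$, with equality at $s'=s$. Hence $u(x)=M'(s)$ and $v(x)=sM'(s)-M(s)$. Therefore
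$$
s\big(u-M'(s)\big)\qquad\text{and}\qquad v+M(s)-sM'(s)
$$
form a contact pair. Of the conditions on $F$, only (\textbf{B}) was used.
\end{proof}

The next lemma is the analytic form of the mechanism in \cite{Heino}: positive density gives a fixed gain, and the gain is repeated in concentric balls.

\begin{lemma}\label{density}
For every $c\in(0,1]$, there is $\theta=\theta(c,n,\lambda,\Lambda,L)\in(0,1)$ with the following property. Let $k\geq1$, $2^kr\leq2$ and $M\geq0$. Suppose that a bounded upper semicontinuous function $w\leq M$ satisfies \eqref{pucci} in $B_{2^kr}(x)$, and that
$$
|\{w\leq0\}\cap B_s(x)|\geq c|B_s(x)|\qquad\text{for }s=r,2r,\dots,2^{k-1}r.
$$
Then $w\leq(1-\theta)^kM$ in $B_r(x)$.
\end{lemma}

\begin{proof}
If $k=1$, the left-hand side of \eqref{harnack} is at least $c^{1/q}M$. Thus the claim holds with $\theta=c^{1/q}/C_H$. For general $k$, apply this $k$ times, starting from the largest ball.
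\end{proof}

\textbf{Two games in a cylinder}. To compare $u$ and $v$, we study $u(y)-v(x)$. Informally, $y$ and $x$ are the positions in two games, and $(x,|y-x|)$ is a point of a cylinder. We give the cylinder a curved top $|y-x|=\rho(x)$. Each step of one token is answered by a step of the other that cancels the first order change of $|y-x|-\rho(x)$. What remains is a gain from the convexity of $\rho$ and a loss that is quadratic in the mismatch between the two games. Both are proportional to the length of the gradient, so it does not matter how small that length is. The precise statement follows, and its proof is in the appendix.

\begin{lemma}\label{cancellation}
There are $\tau_0>0$ and $C_0>0$, depending only on $n,\lambda,\Lambda$ and $L$, with the following property. Let $u$ be a subsolution and $v$ a supersolution in $\Om$. Let $\rho\in C^2(\Om)$ with $D^2\rho\geq0$, and let $\phi\in C^2(\R)$ with $\phi'>0$. Suppose that
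$$
u(y)-v(x)-\phi\big(|y-x|-\rho(x)\big)
$$
has a local maximum at a point $(x,y)\in\Om\times\Om$ where
$$
d:=|y-x|>0\qquad\text{and}\qquad\tau:=d+\omega(x,y)+|\nabla\rho(x)|\leq\tau_0.
$$
Then
$$
\Delta\rho(x)\leq C_0\frac{\tau^2}{d}.
$$
\end{lemma}

The constants do not depend on $\phi$, which will be very steep. To contradict the conclusion, we need a top that is nearly flat and yet strongly convex. This is possible on a set of small measure, as the next lemma shows. It is also proved in the appendix.

\begin{lemma}\label{barrier}
There is $\eta_0=\eta_0(n,\diam\Om)>0$ with the following property. Let $A\subset\Om$ be compact, and let $f\geq0$ be continuous on $A$ with $\|f\|_{L^n(A)}<\eta_0$. Then there is $\zeta\in C^\infty(\Om)$ such that
$$
D^2\zeta\geq0\ \text{ and }\ |\zeta|+|\nabla\zeta|\leq1\ \text{ in }\Om,\qquad\Delta\zeta\geq f\ \text{ on }A.
$$
\end{lemma}

We now identify the set on which the convexity is needed. Let $u,v$ be a contact pair, and fix an open set $D$ with $K\subset D\Subset\Om$. For $t>0$, put
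$$
m(t):=\max\big\{u(y)-v(x):x,y\in\overline D,\ |x-y|\leq t\big\}
$$
and
$$
A_t:=\big\{x\in\overline D:u(y)-v(x)\geq m(t)\text{ for some }y\in\overline D\text{ with }|x-y|\leq6t\big\}.
$$
The function $m$ is nonnegative and nondecreasing. Since $u(y)-v(x)$ is upper semicontinuous and $u\leq v$, the set $A_t$ is compact and $m(t)\to0$ as $t\to0$. For the same reason, if $x_j,y_j\in\overline D$ have a common limit and $u(y_j)\geq v(x_j)$, then the limit belongs to $K$. Thus, for all small $t$,
\begin{equation}\label{interior}
x,y\in\overline D,\quad|x-y|\leq6t,\quad u(y)\geq v(x)\qquad\Longrightarrow\qquad x,y\in D.
\end{equation}

\begin{theorem}\label{small set}
For a contact pair, $m(t)>0$ for all $t>0$, and $|A_t|\to0$ as $t\to0$.
\end{theorem}

\begin{proof}
The sets $A_t$ concentrate near $K$, but $K$ may have positive measure. The point is that around a density point of $K$, the functions $u$ and $-v$ are bounded by $m(t)$ in a ball much larger than $t$. Lemma \ref{density} then improves this bound near the center.

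Because $u=v=0$ on $K$, the definition of $m$ gives
\begin{equation}\label{near K}
u(y)\leq m(t)\quad\text{and}\quad-v(y)\leq m(t)\qquad\text{if }y\in\overline D\text{ and }\dist(y,K)\leq t.
\end{equation}
If $m(t)=0$, then $u$ and $-v$ have a local maximum at every point of $K$. By the strong maximum principle, they vanish near every such point. Then $K$ is open, which is impossible for a non-empty compact subset of $\R^n$. Hence $m(t)>0$.

For the second claim, by dominated convergence it suffices to show that almost every $x\in\overline D$ lies outside $A_t$ for all small $t$. If $x\notin K$, then $u(y)<v(x)$ for all $y$ near $x$, and we are done. By the Lebesgue density theorem, it remains to consider a point $x\in K$ at which $K$ has density one.

Let $\theta$ be the constant of Lemma \ref{density} for $c=1/2$. Fix $k$ with $(1-\theta)^k\leq1/3$, and put $R=7\cdot2^kt$. For all small $t$, we have $R\leq1$, $B_R(x)\subset D$,
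\begin{equation}\label{half}
|K\cap B_s(x)|\geq\tfrac12|B_s(x)|\qquad\text{for all }0<s\leq R,
\end{equation}
and, since $R/t$ is fixed,
$$
|B_{R+t}(x)\setminus K|<|B_t(0)|.
$$
The last inequality shows that $B_t(y)$ meets $K$ for every $y\in B_R(x)$. Thus, by \eqref{near K}, both $u$ and $-v$ are at most $m(t)$ in $B_R(x)$. They vanish on $K$, so \eqref{half} and Lemma \ref{density} give
$$
u\leq\tfrac13m(t)\quad\text{and}\quad-v\leq\tfrac13m(t)\qquad\text{in }B_{7t}(x).
$$
Hence $u(y)-v(x)\leq\frac23m(t)<m(t)$ whenever $|x-y|\leq6t$, that is, $x\notin A_t$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{comparison}
Let $F$ be admissible in every open set $\Om'\Subset\Om$. Let $u$ and $-v$ be bounded and upper semicontinuous in $\overline\Om$, with $u$ a subsolution and $v$ a supersolution of $F=0$ in $\Om$. If $u\leq v$ on $\partial\Om$, then $u\leq v$ in $\Om$.
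\end{theorem}

\begin{proof}
The plan is to build a cylinder of height comparable to $t$ whose top is strongly convex above $A_t$. The maximum of $u(y)-v(x)$ in this cylinder has to lie above $A_t$, where Lemma \ref{cancellation} forbids it.

Suppose that the claim fails. Lemma \ref{criterion} gives a contact pair, which we again denote by $u,v$. It remains a contact pair in any smaller open set containing $K$. We may therefore assume that $F$ is admissible in $\Om$. Let $D$, $m$ and $A_t$ be as above.

For $6t<\dist(D,\partial\Om)$ and $x\in\overline D$, define the continuous functions
$$
\omega_t(x):=\max_{|y-x|\leq6t}\omega(x,y),\qquad f_t(x):=\Big(7+\frac{\omega_t(x)}t\Big)^2.
$$
We have $\omega_t\to0$ uniformly as $t\to0$. Moreover, $f_t\leq(7+6g)^2$ almost everywhere, and this bound belongs to $L^n(\Om)$. Theorem \ref{small set} therefore gives $\|f_t\|_{L^n(A_t)}\to0$.

Since $m$ is positive and tends to zero, there are arbitrarily small $t$ with $m(t)<m(2t)$. Fix such a $t$ so small that \eqref{interior} holds and
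$$
7t+\max_{\overline D}\omega_t\leq\tau_0,\qquad2C_0\|f_t\|_{L^n(A_t)}<\eta_0.
$$
Let $\zeta$ be given by Lemma \ref{barrier} with $A=A_t$ and $f=2C_0f_t$, and put $\rho:=t(4+\zeta)$. Then $D^2\rho\geq0$ and
\begin{equation}\label{rho}
3t\leq\rho\leq5t\ \text{ and }\ |\nabla\rho|\leq t\ \text{ in }\Om,\qquad\Delta\rho\geq2C_0tf_t\ \text{ on }A_t.
\end{equation}
Let $\phi(s)=e^{\kappa s}$, where $\kappa>0$ is so large that
$$
\phi(-t)<m(2t)-m(t)\qquad\text{and}\qquad\phi(t)>\sup u-\inf v.
$$

Let $(x,y)$ be a maximum point over $\overline D\times\overline D$ of
$$
u(y)-v(x)-\phi\big(|y-x|-\rho(x)\big),
$$
and put $d=|y-x|$. Testing with a pair that realizes $m(2t)$, we see that the maximum is at least $m(2t)-\phi(-t)>m(t)$. In particular, $u(y)-v(x)>m(t)$, which forces $d>t$. The maximum is positive, so $\phi(d-\rho(x))<\phi(t)$, which forces $d<6t$. Thus $x\in A_t$, and $x,y\in D$ by \eqref{interior}.

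The maximum is therefore a local one, and
$$
\tau=d+\omega(x,y)+|\nabla\rho(x)|\leq7t+\omega_t(x)\leq\tau_0.
$$
Lemma \ref{cancellation} yields
$$
\Delta\rho(x)\leq C_0\frac{(7t+\omega_t(x))^2}{t}=C_0tf_t(x).
$$
Since $x\in A_t$ and $f_t>0$, this contradicts \eqref{rho}.
\end{proof}

The answer to the uniqueness question follows at once.

\begin{theorem}\label{uniqueness}
Let $p\in W^{1,2n}_{\rm loc}(\Om)$ with $p>1$. If $u,v\in C(\overline\Om)$ are viscosity solutions of \eqref{px} in $\Om$, then
$$
\max_{\overline\Om}|u-v|=\max_{\partial\Om}|u-v|.
$$
In particular, a solution is determined by its boundary values. If $p$ is Lipschitz and $\inf_\Om p>1$, the same holds for weak solutions $u,v\in C(\overline\Om)$ of \eqref{strong}.
\end{theorem}

\begin{proof}
We checked in Section 2 that the operator is locally admissible. Apply Theorem \ref{comparison} to $u$ and $v+\max_{\partial\Om}|u-v|$, and then interchange $u$ and $v$. The last claim follows from the main theorem of \cite{Sil}, by which, for such $p$, the continuous weak solutions of \eqref{strong} are exactly the viscosity solutions of \eqref{px}.
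\end{proof}

Finally, we return to the game. Here measure density is used a second time, now on the boundary of $\Om$ as in \cite{Heino}.

\begin{theorem}\label{convergence}
Let $p\in W^{1,2n}_{\rm loc}(\Om)$ with $2\leq p\leq p^+<\infty$, and assume that
\begin{equation}\label{exterior}
\limsup_{r\to0}\frac{|B_r(y)\setminus\overline\Om|}{|B_r(y)|}>0\qquad\text{for every }y\in\partial\Om.
\end{equation}
Let $u_\epsilon$ be value functions with a bounded continuous payoff $G$. As $\epsilon\to0$, they converge uniformly in $\overline\Om$ to the unique viscosity solution $u\in C(\overline\Om)$ of \eqref{px} with $u=G$ on $\partial\Om$.
\end{theorem}

\begin{proof}
We follow the method of \cite{BS} and compare the relaxed limits
$$
\overline u(x):=\limsup_{\epsilon\to0,\ z\to x}u_\epsilon(z),\qquad\underline u(x):=\liminf_{\epsilon\to0,\ z\to x}u_\epsilon(z),\qquad x\in\R^n.
$$
By Lemma \ref{limit}, the upper semicontinuous function $\overline u$ is bounded, and it is a subsolution of \eqref{px} in $\Om$.

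Let $y\in\partial\Om$ and $\eta>0$. Choose a ball $B$ centered at $y$ in which $G<G(y)+\eta$, and put
$$
w:=\max\{\overline u-G(y)-\eta,0\}.
$$
Then $\M^+(D^2w)\geq0$ in $B$ in the viscosity sense, with $\lambda=1$ and $\Lambda=p^+-1$. At points where $w>0$, this follows from Lemma \ref{limit}. At points where $w=0$, a test function touching $w$ from above has a local minimum, so its Hessian is nonnegative.

Since $\overline u=G$ outside $\overline\Om$, the function $w$ vanishes in $B\setminus\overline\Om$. By \eqref{exterior} and Lemma \ref{density} with $k=1$, there is $\theta>0$ such that
$$
w(y)\leq(1-\theta)\sup_{B_{2r}(y)}w
$$
for arbitrarily small $r$. The supremum tends to $w(y)$ by upper semicontinuity, so $w(y)=0$. As $\eta$ was arbitrary, $\overline u\leq G$ on $\partial\Om$.

The same argument for $-u_\epsilon$ shows that $\underline u$ is a bounded supersolution with $\underline u\geq G$ on $\partial\Om$. Theorem \ref{comparison} gives $\overline u\leq\underline u$ in $\overline\Om$, and the opposite inequality is trivial. The common limit is thus a continuous solution with the boundary values $G$. Equality of the two relaxed limits on the compact set $\overline\Om$ implies uniform convergence there.
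\end{proof}

\appendix
\section{Estimates for the coupled games}

We begin with the cancellation estimate. Recall the theorem on sums \cite[Theorem 3.2]{CIL}, in which $\overline J^{2,+}$ and $\overline J^{2,-}$ denote the closures of the second order semijets.

\begin{theorem}\label{sums}
Let $u$ and $-v$ be upper semicontinuous in $\Om$. Suppose that $u(y)-v(x)-\Phi(y,x)$ has a local maximum at a point $(y,x)$ near which $\Phi$ is $C^2$. Then, for every $\sigma>0$, there are $X,Y\in\mathcal S^n$ such that
$$
(D_y\Phi,X)\in\overline J^{2,+}u(y),\qquad(-D_x\Phi,Y)\in\overline J^{2,-}v(x)
$$
and
$$
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq D^2\Phi+\sigma(D^2\Phi)^2.
$$
\end{theorem}

\begin{proof}[Proof of Lemma \ref{cancellation}]
We test the matrix inequality with pairs of steps for which the term containing $\phi''$ vanishes. This leaves the component orthogonal to $y-x$ free. We use that freedom to control all entries of the Hessian of $u$ but one, and the equation controls the last entry.

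Assume that $\tau_0\leq1/2$. Below, $C$ depends only on $n,\lambda,\Lambda$ and $L$. Denote
$$
e=\frac{y-x}d,\qquad z=\nabla\rho(x),\qquad N=D^2\rho(x),\qquad P=I-e\otimes e,
$$
and let $\mu=\phi'(d-\rho(x))>0$. For $\Phi(y,x)=\phi(|y-x|-\rho(x))$, we have $D_y\Phi=\mu e$ and $-D_x\Phi=\mu(e+z)$. Both vectors are nonzero. The quadratic form of $D^2\Phi$ at $(a,b)\in\R^n\times\R^n$ equals
$$
\mu\Big(\frac{|P(a-b)|^2}d-\langle Nb,b\rangle\Big)+\phi''(d-\rho(x))\big(e\cdot a-(e+z)\cdot b\big)^2.
$$
Apply Theorem \ref{sums} with $\sigma\|D^2\Phi\|^2\leq\mu d$, and divide the resulting matrices by $\mu$. By (\textbf{B}) and the continuity of $F$, we obtain $X,Y\in\mathcal S^n$ with
\begin{equation}\label{two inequalities}
E:=F(y,e,X)\geq0\geq F(x,e+z,Y)
\end{equation}
and
\begin{equation}\label{quadratic}
\langle Xa,a\rangle-\langle Yb,b\rangle\leq\frac{|a-b|^2}d-\langle Nb,b\rangle+d\big(|a|^2+|b|^2\big)
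\end{equation}
for all steps $a$ and $b$ that satisfy the cancellation condition
\begin{equation}\label{cancel}
e\cdot a=(e+z)\cdot b.
\end{equation}

Next, we choose the steps. Define the matrix $T$ by $Tb=b+(z\cdot b)e$, and put
$$
h=\|PX\|,\qquad Q=PXT,\qquad\gamma=\tfrac18\min\{d,1/h\},
$$
where $1/0=\infty$. Since $\|T-I\|\leq\tau\leq1/2$, we have $h/2\leq\|Q\|\leq2h$. Given $b\in\R^n$, let
$$
a=Tb+\gamma Qb.
$$
The vector $Qb$ is orthogonal to $e$, so \eqref{cancel} holds. In addition,
$$
|a|\leq2|b|\qquad\text{and}\qquad|a-b|^2\leq2\tau^2|b|^2+2\gamma^2|Qb|^2.
$$
From $Qb=PQb$ we get $\langle XTb,Qb\rangle=|Qb|^2$ and $|\langle XQb,Qb\rangle|\leq h|Qb|^2$. Hence
$$
\langle Xa,a\rangle\geq\langle XTb,Tb\rangle+(2\gamma-\gamma^2h)|Qb|^2.
$$
We insert these estimates into \eqref{quadratic}. Since $2-\gamma h-2\gamma/d\geq1$ and $d\leq\tau\leq\tau^2/d$, the result is
$$
Y\geq T^{\top}XT+N+\gamma Q^{\top}Q-7\frac{\tau^2}dI.
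$$
The matrices $N$ and $Q^{\top}Q$ are nonnegative, and $\tr(Q^{\top}Q)\geq h^2/4$. Thus (\textbf{A}) and \eqref{two inequalities} give
\begin{equation}\label{gain}
0\geq F(x,e+z,T^{\top}XT)+\lambda\tr N+\frac\lambda{32}\min\{dh^2,h\}-7n\Lambda\frac{\tau^2}d.
\end{equation}

It remains to compare the first term on the right with $E$. Let $s=|e+z|$ and $e'=(e+z)/s$. Then
$$
|s-1|\leq\tau,\qquad|e'-e|\leq2\tau,\qquad\|s^{-1}T^{\top}XT-X\|\leq8\tau\|X\|.
$$
By (\textbf{A})--(\textbf{C}) and $E\geq0$,
\begin{equation}\label{loss}
F(x,e+z,T^{\top}XT)=sF(x,e',s^{-1}T^{\top}XT)\geq\tfrac12E-C\tau\big(1+\|X\|\big).
\end{equation}
To bound $\|X\|$, write
$$
X=\langle Xe,e\rangle\,e\otimes e+X',\qquad X'=PX+(I-P)XP,
$$
so that $\|X'\|\leq2h$. Condition (\textbf{A}) implies
$$
\lambda|\langle Xe,e\rangle|\leq|F(y,e,X-X')-F(y,e,0)|\leq E+2n\Lambda h+L.
$$
Therefore $\|X\|\leq C(1+h+E)$. Combining this with \eqref{gain} and \eqref{loss}, we find a constant $C_1=C_1(n,\lambda,\Lambda,L)$ such that
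$$
\lambda\tr N+\frac12E+\frac\lambda{32}\min\{dh^2,h\}\leq C_1\tau(h+E)+C_1\frac{\tau^2}d.
$$
Choose $\tau_0$ so that also $C_1\tau_0\leq\min\{1/2,\lambda/32\}$. Then $C_1\tau E$ is absorbed by the left-hand side. If $dh\geq1$, so is $C_1\tau h$. If $dh<1$, Young's inequality gives
$$
C_1\tau h\leq\frac\lambda{32}dh^2+C\frac{\tau^2}d.
$$
In both cases, $\Delta\rho(x)=\tr N\leq C_0\tau^2/d$.
\end{proof}

Next, we construct the top of the cylinder. We use the theorem of \cite{CNS} that, for a smooth positive function $\psi$ on a closed ball, the equation $\det D^2\zeta=\psi$ has a convex solution that is smooth in the closed ball and vanishes on its boundary.

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $R=\diam\Om$. After a translation, $\Om\subset B_R(0)$. There is a smooth positive function $\tilde f$ on $\overline B_{2R}(0)$ such that $\tilde f\geq f$ on $A$ and $\|\tilde f\|_{L^n(B_{2R}(0))}<\eta_0$. To obtain it, extend $f$ to a nonnegative continuous function, cut it off outside a small neighborhood of $A$, mollify, and add a small constant.

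Let $\zeta$ be the convex solution of $\det D^2\zeta=\tilde f^{\,n}$ in $B_{2R}(0)$ with zero boundary values. The inequality of arithmetic and geometric means gives $\Delta\zeta\geq n\tilde f$, and hence $\Delta\zeta\geq f$ on $A$.

Put $S=\max|\zeta|$. If $|\xi|<S/(4R)$, then $\zeta(x)-\xi\cdot x$ has an interior minimum. Thus the image of $\nabla\zeta$ contains $B_{S/(4R)}(0)$, and
$$
|B_1(0)|\Big(\frac S{4R}\Big)^n\leq\int_{B_{2R}(0)}\det D^2\zeta\,dx<\eta_0^n.
$$
By convexity, $|\nabla\zeta|\leq S/R$ in $B_R(0)$. The claim follows if $\eta_0$ is small enough in terms of $n$ and $R$.
\end{proof}

The following lemma justifies \eqref{pucci}. The argument is a variant of the one in \cite[Lemma 6]{IS}.

\begin{lemma}\label{zero gradient}
Let $F$ be admissible. If $u$ is a subsolution and $v$ is a supersolution, then $u$ and $-v$ satisfy \eqref{pucci} in the viscosity sense.
\end{lemma}

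\begin{proof}
The operator $-F(x,-\xi,-X)$ is also admissible, so it is enough to treat $u$. For test functions with a nonzero gradient, the claim follows from (\textbf{A}).

Suppose that $u-\varphi$ has a local maximum at a point, say $0$, where $\nabla\varphi=0$ and $\M^+(D^2\varphi)<0$. Adding a small multiple of $I$ to $D^2\varphi(0)$, we get $H\in\mathcal S^n$ such that $\M^+(H)<0$ and $u(x)-\frac12\langle Hx,x\rangle$ has a strict local maximum at $0$. The matrix $H$ has a negative eigenvalue with a unit eigenvector $e$. For small $\kappa>0$, the function
$$
u(x)-\tfrac12\langle Hx,x\rangle+\kappa|e\cdot x|
$$
has a local maximum at a point $x_\kappa$, and $x_\kappa\to0$ as $\kappa\to0$. Changing the sign of $e$ if necessary, we may assume that $e\cdot x_\kappa\geq0$. Then $x_\kappa$ remains a local maximum point when $|e\cdot x|$ is replaced by $e\cdot x$.

The gradient of the resulting test function is $\xi_\kappa=Hx_\kappa-\kappa e$. It is nonzero because $e\cdot\xi_\kappa\leq-\kappa$. Hence $\M^+(H)+L|\xi_\kappa|\geq0$, and letting $\kappa\to0$ gives a contradiction.
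\end{proof}

We end with the passage to the limit in \eqref{dpp}, which is the standard computation from \cite{MPR}. The relaxed limit $\overline u$ is the one defined in the proof of Theorem \ref{convergence}.

\begin{lemma}\label{limit}
Let $p$ be continuous with $2\leq p\leq p^+$. Every value function satisfies $\inf G\leq u_\epsilon\leq\sup G$. Moreover, suppose that $\varphi\in C^2$, that $\overline u-\varphi$ has a local maximum at $x$, and that either $x\in\Om$ or $\overline u(x)>G(x)$. Then
\begin{equation}\label{consistency}
\Delta\varphi(x)+(\bar p-2)\langle D^2\varphi(x)\xi,\xi\rangle\geq0
\end{equation}
for some $\bar p\in[2,p^+]$ and some $|\xi|\leq1$. Here $\bar p=p(x)$ if $x\in\Om$, and $\xi=\nabla\varphi(x)/|\nabla\varphi(x)|$ if $\nabla\varphi(x)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\sup u_\epsilon>\sup G$, and put $w=\sup u_\epsilon-u_\epsilon\geq0$. The function $w$ has a positive lower bound outside $\Om$. In $\Om$, by \eqref{dpp}, it is at least $(n+2)/(p^++n)$ times its average over the ball of radius $\epsilon$. Consequently, a positive lower bound in a half-space $\{z_1\geq a\}$ gives one in $\{z_1\geq a-\epsilon/2\}$. Since $\Om$ is bounded, finitely many steps give $\inf w>0$, which is absurd. The lower bound for $u_\epsilon$ follows by changing signs.

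For the second claim, we may assume that the maximum is strict. Then there are $\epsilon_j\to0$ and $x_j\to x$ such that $u_{\epsilon_j}(x_j)\to\overline u(x)$ and
$$
u_{\epsilon_j}-\varphi\leq u_{\epsilon_j}(x_j)-\varphi(x_j)+\epsilon_j^3
$$
in a fixed neighborhood of $x$. Under either assumption on $x$, we have $x_j\in\Om$ for large $j$. Let $x_j+\epsilon_j\xi_j$ be a maximum point of $\varphi$ in $\overline B_{\epsilon_j}(x_j)$. The infimum of $\varphi$ over this ball is at most $\varphi(x_j-\epsilon_j\xi_j)$. Thus \eqref{dpp} and Taylor's formula give
$$
0\leq\frac{\epsilon_j^2}{2(p(x_j)+n)}\Big(\Delta\varphi(x_j)+(p(x_j)-2)\langle D^2\varphi(x_j)\xi_j,\xi_j\rangle\Big)+o(\epsilon_j^2).
$$
Along a subsequence, $p(x_j)\to\bar p$ and $\xi_j\to\xi$, and \eqref{consistency} follows. If $x\in\Om$, then $\bar p=p(x)$ by continuity. Finally, the choice of $\xi_j$ implies that $\xi$ maximizes $\nabla\varphi(x)\cdot\xi$ over the closed unit ball. This determines $\xi$ when $\nabla\varphi(x)\neq0$.
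\end{proof}

\end{document}
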